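\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Terng-isoparametric submanifolds]{Terng-isoparametric submanifolds in\\ complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a submanifold of codimension at least two in a complex projective or hyperbolic space is isoparametric if it has flat normal bundle, constant principal curvatures and sections. In complex projective spaces these conditions characterize the principal orbits of polar actions. Both results extend to non-transitive normal holonomy.

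We also construct homogeneous submanifolds of every complex hyperbolic space $\C H^n$, $n\geq2$, which show that the existence of sections cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

There are two ways of extending isoparametric submanifolds beyond spaces of constant curvature. A submanifold $M$ is \emph{Terng-isoparametric} if its normal bundle is flat and its principal curvatures are constant in the direction of each parallel normal field~\cite{T85}. It is \emph{isoparametric}, in the sense of Heintze, Liu and Olmos~\cite{HLO06}, if its normal bundle is flat, the nearby parallel submanifolds have constant mean curvature in radial directions, and $M$ \emph{admits sections}, that is, every normal space is tangent to a totally geodesic submanifold of the same dimension.

Let $\bar M^n(c)$, $c\neq0$, stand for $\C P^n$ or $\C H^n$ with holomorphic sectional curvature $c$. D\'iaz-Ramos, Dom\'inguez-V\'azquez and Vidal-Casti\~neira~\cite{DDV} compared the two notions for $n=2$. Our first result compares them for all $n$.

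\begin{theoremA}
A Terng-isoparametric submanifold of $\bar M^n(c)$ that has codimension at least two and admits sections is isoparametric.
\end{theoremA}

Thus, a condition on $M$ alone controls all its parallel submanifolds, as in Cartan's theorem for hypersurfaces of real space forms. The proof is in Section~\ref{sec:A}. In the projective case it leads to a complete classification.

\begin{theoremB}
A submanifold of $\C P^n$ of codimension at least two is Terng-isoparametric and admits sections if and only if it is an open part of a principal orbit of a polar action.
\end{theoremB}

An isometric action is \emph{polar} if some submanifold meets all orbits, always orthogonally. Those on $\C P^n$ were determined by Podest\`a and Thorbergsson~\cite{PT99}. Theorem~B, proved in Section~\ref{sec:B}, needs no completeness or irreducibility assumption. Its hyperbolic analogue is false (see~\S\ref{sec:inhom}).

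The flatness of the normal bundle can be relaxed considerably, as we show in Section~\ref{sec:C}.

\begin{theoremC}
Let $M$ be a submanifold of $\bar M^n(c)$ of codimension at least two, with constant principal curvatures and totally real normal bundle. Suppose that its restricted normal holonomy group is not transitive on the unit sphere of the normal space. Then $M$ is isoparametric or a focal submanifold of an isoparametric submanifold. If $c>0$, then $M$ is an open part of an orbit of a polar action.
\end{theoremC}

It was observed in~\cite{DDV} that a surface of $\C H^2$ found by Chen~\cite{C98} is Terng-isoparametric but not isoparametric. In Section~\ref{sec:examples} we see that this is not a low-dimensional accident.

\begin{theoremD}
For all $2\leq k\leq n$ there is a homogeneous Terng-isoparametric submanifold of codimension $k$ in $\C H^n$ that is not isoparametric. For $k\geq3$ it can be taken compact.
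\end{theoremD}

The models for these results come from Euclidean geometry. Thorbergsson~\cite{Th91} proved that compact, full, irreducible isoparametric submanifolds of codimension at least three in $\R^N$ are homogeneous. Heintze, Olmos and Thorbergsson~\cite{HOT91} proved that a Euclidean submanifold with constant principal curvatures is isoparametric or focal. Thorbergsson's theorem does not carry over to $\C P^n$: Dom\'inguez-V\'azquez~\cite{Do16} found irreducible inhomogeneous isoparametric submanifolds there, of arbitrarily large codimension. Theorem~B shows that homogeneity is restored by using Terng's condition, and already in codimension two. For hypersurfaces of $\C P^n$ that are \emph{assumed} to be isoparametric, the equivalence between homogeneity and constant principal curvatures is due to Wang~\cite{Wa82} and Kimura~\cite{Ki86}; see also~\cite{GTY15}.

The difficulty is that the lift of $M$ under the Hopf fibration has no evident reason to have constant principal curvatures. These depend also on the position of $J\xi$ relative to the eigenspaces of the shape operator $S_\xi$. We show that this position is constant by studying pencils of shape operators. Their commutators have rank two, and this makes them rigid under isospectral deformations.

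Two problems are not solved here. Our method needs two normal directions, so it does not apply to the classical problem of classifying real hypersurfaces with constant principal curvatures. Also, we do not classify Terng-isoparametric submanifolds without sections. Proposition~\ref{prop:parallel} is a partial result in this direction for $\C P^n$.

\section{Preliminaries}

Submanifolds are connected, immersed, and of positive dimension and codimension. We normalize $c=4\e$ with $\e=\pm1$. A general reference is~\cite{BCO}.

\subsection{Submanifold geometry}

Let $M$ be an $m$-dimensional submanifold of $\bar M^n(c)$. We write $\nabla$ for its Levi-Civita connection, $\nabla^\perp$ and $R^\perp$ for the connection and curvature of its normal bundle $\nu M$, and $\{E_i\}$ for an orthonormal tangent frame. For $X\in TM$ and $\xi\in\nu M$ put $PX=(JX)^\top$ and $f\xi=(J\xi)^\perp$. The normal bundle is \emph{totally real} if $f=0$.

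Given normal fields $\xi$ and $\eta$, we always use the notation
\[
A=S_\xi,\qquad B=S_\eta,\qquad u=(J\xi)^\top,\qquad v=(J\eta)^\top,\qquad a=\langle J\xi,\eta\rangle .
\]
At a point where $\nabla^\perp\xi=\nabla^\perp\eta=0$, the equation $\bar\nabla J=0$ gives
\begin{equation}\label{eq:kahler}
\nabla_Xu=S_{f\xi}X-PAX,\qquad \grad a=Av-Bu,
\end{equation}
and the Codazzi equation reads
\[
\langle(\nabla_XA)Y-(\nabla_YA)X,Z\rangle
=-\e\bigl(\langle PY,Z\rangle\langle X,u\rangle-\langle PX,Z\rangle\langle Y,u\rangle-2\langle PX,Y\rangle\langle Z,u\rangle\bigr).
\]
Contracting it with a symmetric endomorphism $W$ yields
\begin{equation}\label{eq:codazzi}
\sum_i\langle(\nabla_{E_i}A)WE_i,Z\rangle=\tr(W\nabla_ZA)-3\e\langle PZ,Wu\rangle .
\end{equation}
Wherever $\langle R^\perp(\cdot,\cdot)\xi,\eta\rangle=0$, the Ricci equation becomes
\begin{equation}\label{eq:ricci}
[A,B]X=\e\bigl(\langle X,u\rangle v-\langle X,v\rangle u+2aPX\bigr).
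\end{equation}

\subsection{Isoparametric submanifolds}\label{sec:iso}

We say that $M$ has \emph{constant principal curvatures} if the eigenvalues of $S_{\xi(t)}$ are constant for every parallel normal field $\xi(t)$ along a curve.

Totally geodesic submanifolds of $\bar M^n(c)$ are complex or totally real, and a complex submanifold of $\bar M^n(c)$ never has flat normal bundle~\cite[Theorem~19]{ADS04}. Hence, a submanifold with flat normal bundle admits sections if and only if its normal bundle is totally real.

We need some facts from~\cite{T85,T87}. An isoparametric submanifold of a round sphere is an open part of a unique compact analytic one, $N$. Assume that $N$ is full in the ambient Euclidean space. Its tangent bundle splits into \emph{curvature distributions}, the common eigenspaces of the shape operators. The eigenvalues are given by finitely many parallel normal fields, the \emph{curvature normals}, which span $\nu N$. Therefore, a connected group of isometries preserving $N$ fixes every parallel normal field. Finally, $N$ is a product of irreducible isoparametric submanifolds lying in mutually orthogonal subspaces.

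\subsection{The Hopf fibration}

Equip $\C^{n+1}$ with $\langle x,y\rangle=\operatorname{Re}(\e x_0\bar y_0+\sum_{j\geq1}x_j\bar y_j)$. Let $\pi\colon\{x:\langle x,x\rangle=\e\}\to\bar M^n(c)$ be the Hopf fibration and $V=ix$ its vertical field. We identify vectors with their horizontal lifts. Along a local section $x$ of $\pi$, the derivative $\bar\nabla\xi$ of a vector field is the horizontal part of
\begin{equation}\label{eq:connection}
d\xi-\mu\, i\xi,\qquad\text{where }\mu=\e\langle dx,ix\rangle .
\end{equation}

Suppose that $\nu M$ is totally real, and let $\tilde M=\pi^{-1}(M)$. As $d\xi(V)=J\xi$ is tangent to $\tilde M$, the normal connection of $\tilde M$ is the pullback of that of $M$. The shape operators of $\tilde M$ are given by
\[
\tilde S_\xi X=S_\xi X-\e\langle J\xi,X\rangle V\quad(X\in TM),\qquad \tilde S_\xi V=-J\xi .
\]
Taking a Schur complement and using Cramer's rule we obtain
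\begin{equation}\label{eq:schur}
\begin{aligned}
\det(z-\tilde S_\xi)&=\det(z-S_\xi)\bigl(z-\e\langle(z-S_\xi)^{-1}J\xi,J\xi\rangle\bigr),\\
\det(z-S_\xi)&=\e\det(z-\tilde S_\xi)\,\langle(z-\tilde S_\xi)^{-1}V,V\rangle .
\end{aligned}
\end{equation}

\section{Examples in complex hyperbolic spaces}\label{sec:examples}

In this section $\e=-1$. The first two constructions prove Theorem~D.

\subsection{Codimension two}\label{sec:chen}

Fix a future-pointing null vector $\ell\in\R^{1,n}\subset\C^{n+1}$. Consider the pairs $(p,q)$ of vectors in $\R^{1,n}$ such that $p$ is a future-pointing unit timelike vector and $q$ is a unit vector orthogonal to $p$ and $\ell$. If $n=2$, keep one connected component. With $C=\sqrt{3/2}$ and $S=\sqrt{1/2}$, let $M$ consist of the points $\pi(x)$, where
\[
x=Cp+iSq .
\]
This is a hypersurface of a tube around $\R H^n$, so it has codimension two in $\C H^n$. It is an orbit of the identity component $H$ of the stabilizer of the ray $\R^+\ell$ in $SO(1,n)$.

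The vector $e=-\ell/\langle\ell,p\rangle-p$ has length one and is orthogonal to $p$ and $q$. Hence,
\[
\xi=Sp+iCq,\qquad \eta=\tfrac13\bigl(i\xi+2\sqrt2\,ie\bigr)
\]
are orthonormal, horizontal and $H$-equivariant. Put $\omega=\langle dp,q\rangle$. Then $\langle dq,p\rangle=-\omega$, and $\langle dq,\ell\rangle=0$ gives $\langle dq,e\rangle=\omega$. It follows that
\begin{align*}
\langle dx,\xi\rangle&=0,&\langle dx,i\xi\rangle&=-2\omega,&\langle dx,ie\rangle&=S\omega,\\
\mu&=2CS\omega,&\langle d\xi,i\xi\rangle&=-2CS\omega,&\langle d\xi,ie\rangle&=C\omega .
\end{align*}
By the first row, $\xi$ and $\eta$ are normal to $M$. By the second row and~\eqref{eq:connection},
\[
3\langle\bar\nabla\xi,\eta\rangle=C\bigl(2\sqrt2-4S\bigr)\omega=0 .
\]
Thus $\{\xi,\eta\}$ is a parallel normal frame. As it is equivariant, $M$ is Terng-isoparametric. Since $\langle J\xi,\eta\rangle=1/3$, it does not admit sections. For $n=2$ it is Chen's surface, by~\cite[Theorem~B]{DDV}.

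\subsection{Higher codimension}\label{sec:quadric}

Let $3\leq k\leq n$, $j=k-3$ and $l=n-j\geq3$. Choose positive numbers with $r_0^2=2+r_1^2+\dots+r_j^2$. Let $\tilde M$ be the set of points
\[
x=\bigl(r_0e^{i\theta_0},\,w,\,r_1e^{i\theta_1},\dots,r_je^{i\theta_j}\bigr),\qquad w\in\C^l,\quad |w|=1,\quad \textstyle\sum_h w_h^2=0 .
\]
Then $M=\pi(\tilde M)$ is compact, has codimension $k$, and is an orbit of the group $G=U(1)^{j+1}\times U(1)SO(l)$.

The normal space is the sum of two parts. One is the complex line spanned by $\bar w$. The other consists of the vectors $\rho=(c_0e^{i\theta_0},c'w,c_1e^{i\theta_1},\dots,c_je^{i\theta_j})$ with real coefficients and $\rho\perp x$. If the coefficients are constant, then $d\rho$ and $i\rho$ are tangent to $\tilde M$, so $\rho$ is parallel. Hence the line bundle $\C\bar w$ is parallel too. By~\eqref{eq:connection}, its connection form is
\[
\langle d\bar w-\mu i\bar w,i\bar w\rangle=-\langle dw,iw\rangle-\mu=-r_0^2\,d\theta_0+\sum_{h=1}^jr_h^2\,d\theta_h .
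\]
This form is closed, so $\nu M$ is flat.

The isotropy group of $G$ at $x$ contains a circle that fixes the vectors $\rho$ and rotates $\C\bar w$. Therefore each parallel normal field takes its values in a single $G$-orbit, and $M$ is Terng-isoparametric. Its normal spaces are neither complex nor totally real, so it does not admit sections. This proves Theorem~D.

\subsection{Inhomogeneous examples with sections}\label{sec:inhom}

Here we apply the extension method of~\cite{Do15}. By~\cite{BD12}, there is a solvable group $L$ acting polarly on $\C H^n$, with a section $\Sigma\cong\R H^{n-1}$, such that $L\times\Sigma\to\C H^n$ is a diffeomorphism. It is normalized by a group $O(n-1)$ that acts on $\Sigma$ as the isotropy group of a point $o$. For suitable $n$, a geodesic sphere of $\Sigma$ centered at $o$ contains a compact inhomogeneous isoparametric hypersurface $F$~\cite{FKM81}. Put $M=L\cdot F$.

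The parallel normal fields of $F$ in $\Sigma$ extend equivariantly to parallel normal fields of $M$. At $q\in F$, the operator $S_\xi$ is the direct sum of the shape operators of $F$ and of $L\cdot q$. The eigenvalues of the second summand depend only on the $O(n-1)$-orbit of $(q,\xi)$, which is constant for parallel $\xi$. So $M$ is Terng-isoparametric, has codimension two and admits sections.

Suppose that a connected group of isometries were transitive on $M$. It would fix the finitely many linear factors of the polynomial $(z,\xi)\mapsto\det(z-S_\xi)$. These include the ones given by the curvature normals of $F$, so the group would fix every parallel normal field. It would then commute with the focal map $gq\mapsto go$ ($g\in L$, $q\in F$), and its isotropy group at $o$ would be transitive on $F$. Hence $M$ is not homogeneous.

\section{Proof of Theorem A}\label{sec:A}

We begin with the rigidity of pencils. The following lemma is akin to the classical fact that a smooth plane curve has only finitely many symmetric determinantal representations (see~\cite{PSV12}). We cannot assume smoothness, and use the rank of the commutator instead.

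\begin{lemma}\label{lemma:pencil}
Let $A$, $B$ be symmetric endomorphisms of a Euclidean space $\mathcal U$ that have no common eigenvector and whose commutator has rank two. Let $A'$, $B'$ be symmetric endomorphisms such that, for all $y_1,y_2\in\R$,
\[
\langle(y_1A'+y_2B')X,Y\rangle=0
\]
whenever $X$ and $Y$ lie in the same eigenspace of $y_1A+y_2B$. Then $A'=[\Omega,A]$ and $B'=[\Omega,B]$ for some skew-symmetric endomorphism $\Omega$.
\end{lemma}

\begin{proof}
Write $L(s)=A+sB$.

\emph{Step 1: for $s\in\C\setminus\R$, the eigenspaces of $L=L(s)$ in $\mathcal U\otimes\C$ are lines.}
The Hermitian operator $[L,L^*]=(\bar s-s)[A,B]$ has rank two and trace zero. So the Hermitian form $h(X)=|L^*X|^2-|LX|^2$ has exactly one positive square. If $LX=\lambda X$, then $h(X)=|(L-\lambda)^*X|^2$. If this vanished for some $X\neq0$, then $X$ would be an eigenvector of $L$ and $L^*$, hence of $A$ and $B$, and its real or imaginary part would be a common eigenvector in $\mathcal U$. Thus $h$ is positive definite on each eigenspace, which proves the claim.

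\emph{Step 2: for $s\in\R$, the compression of $B$ to any eigenspace $F$ of $L(s)$ has simple eigenvalues.}
Otherwise, it is scalar on some plane $F'\subset F$. The skew-symmetric form given by $[A,B]=[L(s),B]$ vanishes on $F$. As it has rank two, $F'$ contains a vector $X\neq0$ with $[L(s),B]X=0$. Then $BX\in F$, so $BX$ is a multiple of $X$. This makes $X$ a common eigenvector, a contradiction.

\emph{Step 3: construction of $\Omega$.}
By Rellich's theorem~\cite[\S II.6]{Ka}, for real $s$ there is an analytic orthonormal basis $e_i(s)$ of eigenvectors of $L(s)$, with analytic eigenvalues $\lambda_i(s)$. The derivatives $\lambda_i'(s)$ are the eigenvalues of the compressions in Step~2. Hence $\lambda_i-\lambda_j$ has only simple zeros for $i\neq j$. By hypothesis, $\langle(A'+sB')e_i,e_j\rangle$ vanishes at these zeros, and it vanishes identically if $i=j$. Therefore,
\[
\langle\Omega(s)e_i,e_j\rangle=\frac{\langle(A'+sB')e_i,e_j\rangle}{\lambda_i-\lambda_j}\qquad(i\neq j)
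\]
defines an analytic family of skew-symmetric endomorphisms on $\R$ that solves
\begin{equation}\label{eq:lax}
[\Omega(s),L(s)]=A'+sB' .
\end{equation}
When $L(s)$ has simple eigenvalues, this linear system has only one skew-symmetric solution. So $\Omega$ is a rational function of $s$ without real poles, and~\eqref{eq:lax} holds for complex $s$ as well. Exchanging the roles of $A$ and $B$, we see that $\Omega$ is also regular at $\infty$.

Suppose that $\Omega$ has a pole at $s_0\notin\R$. By~\eqref{eq:lax}, its leading Laurent coefficient is a nonzero skew-symmetric complex matrix that commutes with $L(s_0)$. By Step~1, every matrix commuting with $L(s_0)$ is a polynomial in $L(s_0)$, and hence symmetric. This is a contradiction. Thus $\Omega$ has no poles on the Riemann sphere, so it is constant.
\end{proof}

The next result is the core of the paper. We state it in the generality needed for Theorem~C. It applies in particular to flat normal bundles of rank at least two.

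\begin{proposition}\label{prop:moments}
Let $M$ satisfy the hypotheses of Theorem~C, and let $\xi(t)$ be a parallel normal field along a curve. Then $\langle S_\xi^lJ\xi,J\xi\rangle$ is constant for all $l\geq0$. Consequently, so are $\det(z-\tilde S_\xi)$ and $\langle\tilde S_\xi^lV,V\rangle$.
\end{proposition}

\begin{proof}
The last assertion follows from the first and~\eqref{eq:schur}.

Fix $p\in M$ and a unit vector $\xi\in\nu_pM$, and let $\Phi$ be the restricted normal holonomy group at $p$. The orbit $\Phi\cdot\xi$ has codimension at least two in $\nu_pM$, so there is a unit vector $\eta\perp\xi$ normal to it at $\xi$. Extend $\xi$ and $\eta$ by parallel transport along the geodesics of $M$ issuing from $p$. By the Ambrose--Singer theorem, $\langle R^\perp(\cdot,\cdot)\xi,\eta\rangle=0$ near $p$. Hence, near $p$, the fields $u=J\xi$ and $v=J\eta$ are orthonormal and lie in $\ker P$, every $y_1A+y_2B$ has constant eigenvalues, and
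\begin{equation}\label{eq:ranktwo}
[A,B]X=\e\bigl(\langle X,u\rangle v-\langle X,v\rangle u\bigr).
\end{equation}
At $p$ we have $\nabla^\perp\xi=\nabla^\perp\eta=0$, so~\eqref{eq:kahler} gives
\begin{equation}\label{eq:uv}
\nabla_Xu=-PAX,\qquad\nabla_Xv=-PBX,\qquad Av=Bu .
\end{equation}
Fix $Z\in T_pM$ and denote $\nabla_Z$ by a dot. We have to show that $Z\langle A^lu,u\rangle=0$.

We first claim that
\begin{equation}\label{eq:trace}
\tr(B\dot A)=0 .
\end{equation}
Take the divergence of both sides of~\eqref{eq:ranktwo} at $p$. On the right we get
\[
\e\bigl(\nabla_uv-\nabla_vu+(\dv u)v-(\dv v)u\bigr),
\]
which vanishes by~\eqref{eq:uv}, since $\tr PA=\tr PB=0$. On the left, note that~\eqref{eq:codazzi} with $W=\mathrm{Id}$ gives $\dv A=\dv B=0$. Applying~\eqref{eq:codazzi} twice more,
\[
\sum_i\langle(\nabla_{E_i}[A,B])E_i,Z\rangle=\tr(B\dot A)-\tr(A\dot B)-3\e\langle PZ,Bu-Av\rangle .
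\]
This equals $2\tr(B\dot A)$, because $Bu=Av$ and $\tr AB$ is constant. So~\eqref{eq:trace} holds.

Now let $\mathcal U$ be the smallest subspace of $T_pM$ that contains $u$ and $v$ and is invariant under $A$ and $B$. Let $\Pi$ be the orthogonal projection onto it. By~\eqref{eq:ranktwo}, a common eigenvector of $A$ and $B$ is orthogonal to $u$ and $v$, and hence to $\mathcal U$. Also by~\eqref{eq:ranktwo}, $A$ and $B$ commute on $\mathcal U^\perp$.

If a smooth family of symmetric operators has constant eigenvalues, then its derivative has zero compression to each eigenspace. So Lemma~\ref{lemma:pencil} applies on $\mathcal U$ and provides a skew-symmetric $\Omega$ with
\[
\Pi\dot A|_{\mathcal U}=[\Omega,A],\qquad \Pi\dot B|_{\mathcal U}=[\Omega,B].
\]
For the same reason, $\langle\dot AX,X\rangle=0$ for each common eigenvector $X$. Such vectors form an orthonormal basis of $\mathcal U^\perp$, so this subspace does not contribute to $\tr(B\dot A)$. By~\eqref{eq:trace} and~\eqref{eq:ranktwo},
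\begin{equation}\label{eq:norotation}
0=\tr_{\mathcal U}\bigl(B[\Omega,A]\bigr)=\tr_{\mathcal U}\bigl(\Omega[A,B]\bigr)=-2\e\langle\Omega u,v\rangle .
\end{equation}

Put $u'=\Pi\dot u-\Omega u$ and $v'=\Pi\dot v-\Omega v$. The compression to $\mathcal U$ of the derivative of $[A,B]$ is $[\Omega,[A,B]]$. Thus, differentiating~\eqref{eq:ranktwo} yields $u'\wedge v+u\wedge v'=0$, and so $u'$ lies in the span of $u$ and $v$. But $\langle u',u\rangle=0$ because $|u|=1$, and $\langle u',v\rangle=0$ by~\eqref{eq:uv} and~\eqref{eq:norotation}. Hence $\Pi\dot u=\Omega u$. Since all the vectors $A^ju$ lie in $\mathcal U$, we conclude that
\[
Z\langle A^lu,u\rangle=\langle[\Omega,A^l]u,u\rangle+2\langle A^lu,\Omega u\rangle=0.\qedhere
\]
\end{proof}

Now let $M$ be as in Theorem~A. By~\S\ref{sec:iso}, $\nu M$ is totally real. Let $\xi$ be a parallel unit normal field and $\Pi_u$ the orthogonal projection onto $\R u$, where $u=J\xi$. Write $(\cs,\sn)$ for $(\cos,\sin)$ if $\e=1$, and for $(\cosh,\sinh)$ if $\e=-1$.

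The Jacobi operator of $\xi$ has eigenvalue $4\e$ on $\R u$ and $\e$ on the orthogonal complement of $u$ in $TM$. Therefore, up to parallel transport, the differential of $p\mapsto\exp_p(r\xi)$ is the endomorphism
\[
D(r)=(\mathrm{Id}-\Pi_u)\bigl(\cs(r)-\sn(r)S_\xi\bigr)+\Pi_u\bigl(\cs(2r)-\tfrac12\sn(2r)S_\xi\bigr)
\]
of $T_pM$. For small $r$ its determinant is
\[
\det D(r)=\det\bigl(\cs(r)-\sn(r)S_\xi\bigr)\,
\Bigl\langle\bigl(\cs(2r)-\tfrac12\sn(2r)S_\xi\bigr)\bigl(\cs(r)-\sn(r)S_\xi\bigr)^{-1}u,u\Bigr\rangle .
\]
By Proposition~\ref{prop:moments}, this does not depend on $p$. The mean curvature of the parallel submanifold in the radial direction is $-\frac1m\frac{d}{dr}\log\det D(r)$, so it is constant. This proves Theorem~A.

\section{Proof of Theorem B}\label{sec:B}

Principal orbits of polar actions admit sections and their equivariant normal fields are parallel~\cite{BCO}. So they are Terng-isoparametric.

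Conversely, let $M\subset\C P^n$ be Terng-isoparametric, with sections and of codimension at least two. By Proposition~\ref{prop:moments}, $\tilde M$ is isoparametric in $S^{2n+1}$. Let $N$ be its compact extension. By uniqueness, $N$ is invariant under the Hopf circle. So the affine span of $N$ is a complex subspace. Since $\nu M$ is totally real, this span is all of $\C^{n+1}$, that is, $N$ is full.

Let $V_j$ be the components of $V$ in the curvature distributions, and $\lambda_j(\xi)$ the corresponding eigenvalues. For parallel $\xi$, the function
\[
\langle(z-\tilde S_\xi)^{-1}V,V\rangle=\sum_j\frac{|V_j|^2}{z-\lambda_j(\xi)}
\]
is constant on $\tilde M$ by Proposition~\ref{prop:moments}. Taking $\xi$ generic and using analyticity, we see that every $|V_j|$ is constant on $N$.

The Hopf circle is connected, so it preserves the linear span of each irreducible factor of $N$. These spans are therefore complex subspaces, and the next result applies to each factor.

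\begin{proposition}\label{prop:irreducible}
Let $N$ be a compact, full, irreducible isoparametric submanifold of $\C^d$ that is invariant under multiplication by unit scalars. Suppose that the components of $V=ix$ in the curvature distributions have constant length. Then $N$ is an orbit of a connected closed subgroup of $U(d)$ containing the scalars.
\end{proposition}

\begin{proof}
Let $r$ be the codimension of $N$ in $\C^d$. If $r=1$, then $N$ is a round sphere centered at the origin.

If $r=2$, then $\pi(N)$ is an isoparametric hypersurface of $\C P^{d-1}$~\cite[Proposition~2.1]{Do16}. It has constant principal curvatures by the second formula in~\eqref{eq:schur}. An isoparametric hypersurface of a complex projective space with constant principal curvatures is homogeneous~\cite{Wa82,Ki86} (see~\cite[Section~1]{GTY15}), and the claim follows.

Let $r\geq3$. By~\cite{Th91}, there is an irreducible symmetric space $G/K$ of noncompact type and rank $r$, with Cartan decomposition $\g g=\g k\oplus\g p$, such that $\C^d=\g p$ and $N=\Ad(K)x$ is a principal orbit. By~\cite{EH99}, $\Ad(K)$ is the largest connected subgroup of $O(\g p)$ with these orbits. The Hopf circle preserves $N$ and all its parallel submanifolds. Hence, multiplication by $i$ equals $\ad(T)$ for some $T\in\g k$. It suffices to prove that $T$ is central in $\g k$.

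Let $\g a\subset\g p$ be the maximal abelian subspace containing $x$. Write $\g k=\g k_0\oplus\bigoplus\g k_\alpha$ and $\g p=\g a\oplus\bigoplus\g p_\alpha$ for the restricted root decompositions. For $k\in K$, the curvature distributions at $\Ad(k^{-1})x$ are the spaces $\Ad(k^{-1})(\g p_\alpha\oplus\g p_{2\alpha})$ with $\alpha$ indivisible. At that point $V=\Ad(k^{-1})[\Ad(k)T,x]$. Thus, by hypothesis, the set
\[
\Gamma=\{\alpha\text{ indivisible}:\Ad(k)T\text{ has a nonzero component in }\g k_\alpha\oplus\g k_{2\alpha}\}
\]
does not depend on $k$. It is nonempty because $V\neq0$. Letting $k$ run through the normalizer of $\g a$, we see that $\Gamma$ is invariant under the Weyl group.

By the description of Cartan subalgebras through Cayley transforms~\cite{Su59}, there are pairwise orthogonal roots $\gamma_1,\dots,\gamma_s$ such that $\g k_0\oplus\g k_{\gamma_1}\oplus\dots\oplus\g k_{\gamma_s}$ contains a maximal abelian subalgebra of $\g k$. Some $\Ad(k)T$ lies in this subalgebra. So any two elements of $\Gamma$ are orthogonal or proportional. As the root system is irreducible and $r\geq3$, it must be of type $B_r$, $C_r$ or $BC_r$, and $\Gamma$ contains none of the roots $e_i\pm e_j$, $i\neq j$.

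Let $\g k'$ be the orthogonal complement in $\g k$ of the ideal spanned by $\Ad(K)T$. It is an ideal, and we have just shown that it contains $\g k_{e_1-e_2}\oplus\g k_{e_1+e_2}$. By the classification of symmetric spaces~\cite[Chapter~X]{He}, there are two cases.

First, $\g g$ may be $\g{sp}(r,\R)$, $\g{so}^*(2l)$, $\g e_{7(-25)}$, $\g{so}(2r+1,\C)$ or $\g{sp}(r,\C)$. Then $[\g k,\g k]$ is simple and the center of $\g k$ has dimension at most one. As $\dim\g k'\geq2$, we get $[\g k,\g k]\subset\g k'$.

Otherwise, $\g g$ is $\g{so}(l,r)$, $\g{su}(l,r)$ or $\g{sp}(l,r)$. In the standard block form, $\g k_{e_1-e_2}$ contains the element whose two diagonal blocks both equal the elementary skew-symmetric matrix $E_{12}-E_{21}$. This element has a nonzero component in every simple ideal of $\g k$, so again $[\g k,\g k]\subset\g k'$.

In both cases $T$ is orthogonal to $[\g k,\g k]$, and hence central.
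\end{proof}

Let $K\subset U(n+1)$ be the product of the groups obtained for the irreducible factors of $N$. It is connected, contains the scalars and is transitive on $N$. It fixes the parallel normal fields of $N$, so its orbits are the parallel and focal submanifolds of $N$. Thus $K$ acts polarly on $\C^{n+1}$, with $N$ as a principal orbit and the normal spaces of $N$ as sections. These are totally real, so they project to sections for the action of $K$ on $\C P^n$. This action is therefore polar, and $M$ is open in its principal orbit $\pi(N)$. Theorem~B is proved.

\medskip

In the examples of~\S\ref{sec:chen} and~\S\ref{sec:quadric} the tensor $f$ is nonzero and parallel. We finish this section by showing that they have no projective counterpart. In codimension two, $f$ is parallel exactly when the normal spaces have constant K\"ahler angle.

\begin{proposition}\label{prop:parallel}
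Let $M$ be an $m$-dimensional Terng-isoparametric submanifold of $\C P^n$ of codimension at least two, with $\nabla^\perp f=0$. Then $M$ is an open part of a principal orbit of a polar action, either on $\C P^n$ or on a totally geodesic $\C P^m$.
\end{proposition}

\begin{proof}
By Theorem~B we may assume $f\neq0$. Take orthonormal parallel normal fields with $f\xi=a\eta$ and $f\eta=-a\xi$, where $a>0$ is constant. Then $Pu=-av$, $Pv=au$ and $|u|^2=|v|^2=1-a^2$. By~\eqref{eq:kahler}, $Av-Bu=0$. Using~\eqref{eq:kahler}, \eqref{eq:codazzi} and~\eqref{eq:ricci} with $\e=1$,
\begin{align*}
0=\dv(Av-Bu)&=-6a(1-a^2)-a\bigl(|A|^2+|B|^2\bigr)+\tr\bigl(P[A,B]\bigr)\\
&=-a\bigl(|A|^2+|B|^2+4(1-a^2)+2|P|^2\bigr).
\end{align*}
Hence $P=0$, $a=1$ and $A=B=0$. This holds for every such pair $\xi$, $\eta$. So $\nu M=JTM\oplus\operatorname{im}f$, where $\operatorname{im}f$ is a parallel complex subbundle with vanishing shape operators. Then $TM\oplus JTM$ is $\bar\nabla$-parallel along $M$, and $M$ is Lagrangian in a totally geodesic $\C P^m$. If $m\geq2$, Theorem~B applies there. If $m=1$, then $M$ is part of a circle of $\C P^1$.
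\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We use holonomy tubes, following~\cite{HOT91}. After passing to the universal cover of $M$, we may assume that the normal holonomy group $\Phi$ is connected. By a theorem of Di Scala and Vittone~\cite{DV17}, the restricted normal holonomy group of a submanifold of $\bar M^n(c)$ with totally real normal bundle acts as the holonomy representation of a Riemannian symmetric space. In particular, $\Phi$ is compact and acts polarly. If it is trivial, we are done by Theorems~A and~B.

Otherwise, take a unit vector $\zeta\in\nu_pM$ on a principal orbit, and let $\g s$ be the section through $\zeta$. By hypothesis $\dim\g s\geq2$. Let $\mathcal H\subset\nu\tilde M$ be the set of all parallel translates of $\zeta$. The isotropy group $\Phi_\zeta$ acts trivially on $\g s$. So, by parallel transport, each $\xi\in\g s$ defines a map $\mathcal H\to\nu\tilde M$, which we also denote by $\xi$.

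Fix a small $r>0$, abbreviate $\cs=\cs(r)$ and $\sn=\sn(r)$, and consider the maps
\[
y=\cs\,x+\sn\,\zeta,\qquad w=\beta x+\xi\qquad(\beta\in\R,\ \xi\in\g s)
\]
from $\mathcal H$ to $\C^{n+1}$. The tangent space of $\mathcal H$ is $T_x\tilde M\oplus T_\zeta(\Phi\cdot\zeta)$. On the first summand, $dw=\beta-\tilde S_\xi$. On the second, $dw(Y\zeta)=Y\xi\in T_\zeta(\Phi\cdot\zeta)$ for $Y$ in the Lie algebra of $\Phi$. The same formulas apply to $y$. By Proposition~\ref{prop:moments}, $\tilde S_\zeta$ has constant eigenvalues, so $y$ is an immersion for small $r$. Its normal space in $\C^{n+1}$ is the totally real space $\R x\oplus\g s$, and all the fields $w$ are parallel. Thus $\pi\circ y$ defines a submanifold $M_r$ of $\bar M^n(c)$ whose normal bundle is flat, totally real and of rank $\dim\g s$.

We claim that $M_r$ has constant principal curvatures. Let $w\perp y$, and let $\hat S$ be the shape operator of the immersion $y$ with respect to $w$. On $T_\zeta(\Phi\cdot\zeta)$ it is the map $\sn Y\zeta\mapsto-Y\xi$, whose eigenvalues are constant. On $T_x\tilde M$ we have
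\[
\hat S=(\tilde S_\xi-\beta)(\cs-\sn\tilde S_\zeta)^{-1},\qquad iy=(\cs-\sn\tilde S_\zeta)V .
\]
By Proposition~\ref{prop:moments}, $\det(z-\tilde S_{\xi'})$ and $\langle\tilde S_{\xi'}^lV,V\rangle$ are constant on $\mathcal H$ for all $\xi'\in\g s$. The first fact implies that $\det(z-\hat S)$ is constant.

Since $\g s$ is orthogonal to the holonomy orbits, $\langle R^\perp(\cdot,\cdot)\xi,\zeta\rangle=0$. So $\tilde S_\xi$ and $\tilde S_\zeta$ commute, by the Ricci equation of $\tilde M$. By the Cayley--Hamilton theorem,
\[
\langle\hat S^l(iy),iy\rangle=\langle Q(\tilde S_\xi,\tilde S_\zeta)V,V\rangle
\]
for a polynomial $Q$ with constant coefficients. Every polynomial in two variables is a linear combination of powers of linear forms, so this function is constant too. The second formula in~\eqref{eq:schur}, applied to $M_r$, proves the claim.

By Theorem~A, $M_r$ is isoparametric. As $x$ is a parallel normal field of the immersion $y$, the submanifold $M$ is the image of $M_r$ under the exponential of a parallel normal field. Hence $M$ is a focal submanifold of $M_r$. If $c>0$, then $M_r$ is open in a principal orbit of a polar action by Theorem~B. Its parallel normal fields are equivariant, so $M$ is open in an orbit of the same action. This proves Theorem~C.

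\end{document}
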